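\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Gromov-Witten invariants via the Schubert divisor]{The fermionic formula for equivariant Gromov-Witten invariants via the Schubert divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Korff and Vasilev which writes the torus-equivariant Gromov-Witten invariants of Grassmannians as sums of fermionic vacuum expectation values. From geometry we take only the existence of the quantum cohomology ring and the rule for multiplying by the Schubert divisor. An operator which commutes with this multiplication is itself a quantum multiplication, and for a factorial Schur polynomial acting on an exterior power this statement is the formula. As an application we recover the fermionic recurrence and Mihalcea's characterisation of the quantum product, on both of which the original proof depends.
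\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum cohomology of the Grassmannian $\Gr(k;n)$ has been a meeting point of enumerative geometry, combinatorics and mathematical physics since the work of Witten \cite{Wit95} and Bertram \cite{Ber97}. Its equivariant version goes back to Givental and Kim \cite{GK95,Kim96}, and the corresponding Schubert calculus was developed by Mihalcea \cite{Mih06,Mih08}. A description of the non-equivariant quantum product by free fermions was found in \cite{KS10,Kor09}. Recently, Korff and Vasilev \cite{KV26} extended it to the equivariant ring. The purpose of this article is to simplify the proof of their main theorem.

\subsection{The fermionic formula for Gromov-Witten invariants}
Fix $0<k<n$ and set
\[
A=\Z[y_1,\ldots,y_n,q],\qquad z=(-1)^{k-1}q .
\]
The Schubert classes $\sigma_w$ of $qH^*_T(\Gr(k;n))$ are labelled by Grassmannian permutations $w\in S^{k,n}$. We identify $w$ with the set $\{w_1<\cdots<w_k\}$, and also use as a label the partition $\lambda(w)$ with parts $w_{k+1-i}+i-k-1$. The equivariant Gromov-Witten invariants are defined by $\sigma_u\star\sigma_v=\sum_w C_{uv}^w(y,q)\,\sigma_w$. Three further pieces of notation are needed to state the result.
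\begin{itemize}
\item[(i)] The Clifford algebra over $A$ has generators $\psi_i,\psi^*_i$, $1\le i\le n$, which anticommute except for $\psi_i\psi_i^*+\psi_i^*\psi_i=1$. Its vacuum expectation value is $A$-linear and satisfies Wick's formula
\[
\langle\psi_{i_k}\cdots\psi_{i_1}\psi^*_{j_1}\cdots\psi^*_{j_k}\rangle=\det(\delta_{i_aj_b})_{1\le a,b\le k}.
\]
\item[(ii)] The commuting translations $t_1,\ldots,t_n$ act $A$-linearly on the span of the $\psi_i^*$ by
\[
t_j.\psi^*_i=\psi^*_{i+1}+(y_i-y_j)\psi^*_i,\qquad \psi^*_{n+1}:=z\psi^*_1 .
\]
After inverting $q$, this is the action of the lattice $\Z^n$ in the extended affine Weyl group considered in \cite{KV26}.
\item[(iii)] Given a semi-standard tableau $\cT$ with entries in $\{1,\ldots,k\}$, let $\rho_i$ be the horizontal strip of boxes with entry $k+1-i$, and put
\[
t^{\rho_i}=\prod_{\square\in\rho_i}t_{k+1-i+c(\square)},
\]
where the content $c(\square)$ is the column minus the row of $\square$.
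\end{itemize}

\begin{thm}[Korff and Vasilev]\label{thm:main}
For all $u,v,w\in S^{k,n}$,
\begin{equation}\label{main}
C_{uv}^w(y,q)=\sum_{\cT}\langle\psi_{w_k}\cdots\psi_{w_1}(t^{\rho_1}.\psi^*_{v_1})\cdots(t^{\rho_k}.\psi^*_{v_k})\rangle ,
\end{equation}
where $\cT$ runs over the semi-standard tableaux of shape $\lambda(u)$ with entries in $\{1,\ldots,k\}$.
\end{thm}

N.B. in the statement in \cite{KV26} the subscript in (iii) is printed as $k+c(\square)$. There $k$ has to be read as the number $k+1-i$ of fermions present once the $i$th operator has acted, as is done in the examples of that paper and in its proof of level-rank duality. (With $k$ held fixed one would obtain $y_1-y_2$ instead of $0$ for $k=2$, $\lambda(u)=(1)$ and $v=w=\{1,2\}$.)

The right hand side of \eqref{main} depends only on (i)--(iii), so the formula applies in particular to the push-pull realisation of the fermions in \cite{KV26}. In the omitted cases $k=0,n$ both sides equal $1$.

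\subsection{The connection with earlier work}
The proof in \cite{KV26} has three stages. First, an exterior power is given a product, which is shown to be commutative, associative and graded, and to obey the Chevalley rule. Second, this ring is identified with quantum cohomology through Mihalcea's characterisation \cite[Cor.~7.1]{Mih06}, a theorem which rests on a recursive algorithm for all the structure constants. Third, a commutation relation between factorial Schur polynomials and creation operators is derived and iterated.

One could instead start from the equivariant quantum Giambelli formula and the presentation of the ring, or from the rim hook rule, but this only moves the work elsewhere. The proofs of these results in \cite{Mih08,BMT18} use the same characterisation. The alternative proofs of the Giambelli formula in \cite{AC14} and \cite{HL15} use, respectively, the geometry of quot schemes and a full equivariant quantum Pieri rule.

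\subsection{A proof via the Schubert divisor}
We shall not construct a second ring, so no comparison theorem is required. Symmetric polynomials act on the exterior power, and hence on the module $qH^*_T(\Gr(k;n))$. One of them acts as the Schubert divisor $\sigma$, and all the others commute with it. At $q=0$ multiplication by $\sigma$ is triangular with distinct diagonal entries, which forces every symmetric polynomial to act as a quantum multiplication. Formula \eqref{main} is then read off directly, without commuting any fermions. The only results we assume are the two facts in Section~\ref{sec:QH}. Even the tableau formula for factorial Schur polynomials, which \cite{KV26} quotes, is proved in Appendix~\ref{app:A}.

The individual ingredients are known, and our contribution is the shortcut obtained by combining them. For Schubert calculus on exterior powers see \cite{GS10,Lak09,GM11,AN19}. The identities \eqref{giambelli} and \eqref{divisor} below are also used in \cite{KV26}. That divisors generate equivariant cohomology after localisation is observed in \cite{CKS08}, and this principle is used in \cite{BCMP18} to show that Chevalley formulae determine equivariant quantum K-theory. Claim~\ref{claim:cyclic} is an elementary case of it. Closest in spirit is the proof of the non-quantum Giambelli formula by Anderson and Nigro \cite[Section~4]{AN19}, who match eigenvectors of the divisor with fixed point classes. We need neither eigenvectors nor fixed points.

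\section{Preliminaries}

\subsection{Equivariant quantum cohomology of Grassmannians}\label{sec:QH}
Write $Q=qH^*_T(\Gr(k;n))$ and $e=\{1,\ldots,k\}$, and let $\sigma=\sigma_{(1)}$ be the Schubert divisor. We use the following two facts.

First, $(Q,\star)$ is a commutative and associative $A$-algebra with unit $\sigma_e$, and it is a free $A$-module with basis $\{\sigma_w\}_{w\in S^{k,n}}$; see \cite{Kim96} and \cite[Section~3]{Mih06}.

Second, one has the Chevalley rule \cite[Thm~1]{Mih06},
\begin{equation}\label{chevalley}
\sigma\star\sigma_w=d_w\,\sigma_w+\sum_{w^+}\sigma_{w^+}+q\,\sigma_{w^-},\qquad d_w=\sum_{i=1}^k(y_{w_i}-y_i).
\end{equation}
Here $w^+$ runs over the sets obtained from $w$ by replacing one element $j<n$ with $j+1\notin w$. The set $w^-$ is obtained by replacing $n$ with $1$, and the last term is present only if $n\in w$ and $1\notin w$. Our $y_i$ is Mihalcea's $T_{n+1-i}$.

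\subsection{The exterior power and the Clifford algebra}
Consider the ring
\[
V=A[x]/\langle(x-y_1)\cdots(x-y_n)-z\rangle .
\]
It has the $A$-basis $f_i=(x-y_1)\cdots(x-y_{i-1})$, $1\le i\le n$, and
\begin{equation}\label{shift}
(x-y_j)f_i=f_{i+1}+(y_i-y_j)f_i,\qquad f_{n+1}=zf_1 .
\end{equation}
Define $\psi^*(g)$ for $g\in V$ by linearity and $\psi^*(f_i)=\psi_i^*$. By \eqref{shift} we have $t_j.\psi^*(g)=\psi^*((x-y_j)g)$, so we also write $t_j$ for multiplication by $x-y_j$ on $V$.

The ring $V^{\otimes k}$ is a quotient of $A[x_1,\ldots,x_k]$, on which $S_k$ acts by permuting the variables. We realise $\bigwedge^kV$ as the image of $\Alt=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,\pi$ in $V^{\otimes k}$, setting
\[
g_1\wedge\cdots\wedge g_k=\Alt\bigl(g_1(x_1)\cdots g_k(x_k)\bigr)=\det\bigl(g_i(x_j)\bigr).
\]
The vectors $\ket{w}=f_{w_1}\wedge\cdots\wedge f_{w_k}$ form an $A$-basis of $\bigwedge^kV$, and
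\begin{equation}\label{wick}
g_1\wedge\cdots\wedge g_k=\sum_w\langle\psi_{w_k}\cdots\psi_{w_1}\psi^*(g_1)\cdots\psi^*(g_k)\rangle\ket{w}.
\end{equation}
Indeed, both sides are multilinear, and on basis elements this is Wick's formula.

Multiplication by a symmetric polynomial $s\in A[x_1,\ldots,x_k]$ commutes with $\Alt$, and therefore preserves $\bigwedge^kV$. For the same reason, if $s$ is written in any way as $s=\sum_m p_{m,1}(x_1)\cdots p_{m,k}(x_k)$, then
\begin{equation}\label{action}
s\cdot(g_1\wedge\cdots\wedge g_k)=\sum_m(p_{m,1}g_1)\wedge\cdots\wedge(p_{m,k}g_k).
\end{equation}

\subsection{Factorial Schur polynomials}
For $\lambda=\lambda(u)$ with $u\in S^{k,n}$, the factorial Schur polynomial is the following sum over the tableaux of Theorem~\ref{thm:main}:
\begin{equation}\label{schur}
s_\lambda=\sum_{\cT}\prod_{\square\in\lambda}\bigl(x_{\cT(\square)}-y_{\cT(\square)+c(\square)}\bigr).
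\end{equation}
The classical alternant formula \cite{Mac92}, proved in Appendix~\ref{app:A}, states that $s_\lambda=\det(f_{u_i}(x_j))/\det(f_i(x_j))$. Hence $s_\lambda$ is symmetric in $x_1,\ldots,x_k$ and
\begin{equation}\label{giambelli}
s_\lambda\cdot\ket{e}=\ket{u}.
\end{equation}

\section{Equivariant quantum Schubert calculus via the Schubert divisor}

\subsection{The quantum Satake map}
From now on we identify the $A$-modules $\bigwedge^kV$ and $Q$ by $\ket{w}=\sigma_w$. An element $\alpha\in Q$ can then be multiplied by a symmetric polynomial, $s\cdot\alpha$, as well as by another class, $\beta\star\alpha$.

\begin{prop}\label{prop:satake}
For every symmetric polynomial $s$ and every $\alpha\in Q$,
\[
s\cdot\alpha=\alpha\star(s\cdot\sigma_e).
\]
In particular, $s_{\lambda(u)}\cdot\alpha=\sigma_u\star\alpha$ for all $u\in S^{k,n}$.
\end{prop}

The proof rests on two claims.

\begin{claim}\label{claim:divisor}
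The symmetric polynomial $D=\sum_{i=1}^k(x_i-y_i)$ satisfies
\begin{equation}\label{divisor}
D\cdot\alpha=\sigma\star\alpha\qquad\text{for all }\alpha\in Q.
\end{equation}
\end{claim}

\begin{proof}
By \eqref{action} and \eqref{shift},
\[
D\cdot\ket{w}=d_w\ket{w}+\sum_{i=1}^kf_{w_1}\wedge\cdots\wedge f_{w_i+1}\wedge\cdots\wedge f_{w_k}.
\]
A summand with $w_i<n$ vanishes if $w_i+1\in w$, and is the corresponding $\ket{w^+}$ otherwise. If $w_k=n$, the last summand is $z\,f_{w_1}\wedge\cdots\wedge f_{w_{k-1}}\wedge f_1$. It vanishes if $1\in w$, and equals $(-1)^{k-1}z\ket{w^-}=q\ket{w^-}$ otherwise. This agrees with \eqref{chevalley}.
\end{proof}

\begin{claim}\label{claim:cyclic}
For every $\alpha\in Q$ there are a non-zero $r\in A$ and a polynomial $p$ over $A$ such that $r\alpha=p(\sigma)$ in the ring $Q$.
\end{claim}

\begin{proof}
As $Q$ is free of rank $N=\binom nk$ over the domain $A$, the elements $\alpha,1,\sigma,\ldots,\sigma^{N-1}$ are linearly dependent. So it suffices to show that $1,\sigma,\ldots,\sigma^{N-1}$ are independent.

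Suppose $p(\sigma)=0$ with $p\ne0$ of degree less than $N$. After dividing by a power of $q$ we may assume that $p_0=p|_{q=0}$ is non-zero. Order the Schubert basis by $|\lambda(w)|$. By \eqref{chevalley}, multiplication by $\sigma$ is triangular modulo $q$, with diagonal entries $d_w$. Thus $p_0(d_w)=0$ for every $w$. But the $d_w$ are $N$ distinct elements of the domain $\Z[y_1,\ldots,y_n]$, and $\deg p_0<N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:satake}]
Choose $r$ and $p$ as in Claim~\ref{claim:cyclic}. By Claim~\ref{claim:divisor} and associativity, $p(D)\cdot\beta=p(\sigma)\star\beta=r\alpha\star\beta$ for all $\beta\in Q$. Since the polynomials $s$ and $p(D)$ commute,
\[
r\,(s\cdot\alpha)=s\cdot\bigl(p(D)\cdot\sigma_e\bigr)=p(D)\cdot(s\cdot\sigma_e)=r\alpha\star(s\cdot\sigma_e).
\]
We may cancel $r$ because $Q$ is free. The last assertion follows from \eqref{giambelli}.
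\end{proof}

\subsection{The fermionic product formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=\lambda(u)$. By symmetry we may reverse the order of the variables in \eqref{schur}, which gives
\[
s_\lambda=\sum_{\cT}\prod_{i=1}^k\prod_{\square\in\rho_i}\bigl(x_i-y_{k+1-i+c(\square)}\bigr).
\]
The factor involving $x_i$ is the polynomial by which $t^{\rho_i}$ multiplies. Proposition~\ref{prop:satake} and \eqref{action} therefore yield
\begin{equation}\label{product}
\sigma_u\star(g_1\wedge\cdots\wedge g_k)=\sum_{\cT}(t^{\rho_1}g_1)\wedge\cdots\wedge(t^{\rho_k}g_k)
\end{equation}
for all $g_i\in V$. Set $g_i=f_{v_i}$ and take the coefficient of $\ket{w}$ using \eqref{wick}. The result is \eqref{main}.
\end{proof}

\begin{example}
Let $k=2$ and $n=4$, so that $z=-q$. Take $\lambda(u)=(1,1)$ and $v=\{2,4\}$, which corresponds to the partition $(2,1)$. There is a single tableau, with $t^{\rho_1}=t^{\rho_2}=t_1$, and
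\begin{align*}
\sigma_{(1,1)}\star\sigma_{(2,1)}&=\bigl(f_3+(y_2-y_1)f_2\bigr)\wedge\bigl(-qf_1+(y_4-y_1)f_4\bigr)\\
&=q\,\sigma_{(1)}+q(y_2-y_1)+(y_4-y_1)\sigma_{(2,2)}\\
&\qquad+(y_2-y_1)(y_4-y_1)\sigma_{(2,1)}.
\end{align*}
\end{example}

\begin{remark}
Formula \eqref{main} is an identity in $A$, so it may be specialised at $y=0$ to give the non-equivariant formula of \cite{Kor09}. The proof, however, needs the equivariant parameters. For $\Gr(2;4)$ at $y=0$, every power of $\sigma$ contains $\sigma_{(2)}$ and $\sigma_{(1,1)}$ with equal coefficients, so Claim~\ref{claim:cyclic} fails.
\end{remark}

\section{Applications}
Two of the tools of the original proof now follow as corollaries.

\subsection{The fermionic recurrence}
Let $k\ge2$ and give $\Gr(k-1;n)$ the quantum parameter $-q$, so that $z$ and $V$ are the same for both Grassmannians. Let $\psi^*(g)$ act by $\alpha\mapsto g\wedge\alpha$. The following is the relation which is iterated in \cite{KV26}.

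\begin{cor}
For $\lambda=\lambda(u)$ with $u\in S^{k,n}$ and $\alpha\in qH^*_T(\Gr(k-1;n))$,
\[
\sigma_\lambda\star\psi^*_i(\alpha)=\sum_\mu\Bigl(\prod_{\square\in\lambda/\mu}t_{k+c(\square)}.\psi_i^*\Bigr)(\sigma_\mu\star\alpha),
\]
where $\mu$ runs over the partitions with at most $k-1$ parts for which $\lambda/\mu$ is a horizontal strip.
\end{cor}

\begin{proof}
By linearity take $\alpha=g_2\wedge\cdots\wedge g_k$. Put $g_1=f_i$ in \eqref{product} and collect the tableaux with $\rho_1=\lambda/\mu$. The remaining sum is \eqref{product} for $\Gr(k-1;n)$ and the shape $\mu$.
\end{proof}

\subsection{Uniqueness of the quantum product}
We also obtain Mihalcea's characterisation \cite[Cor.~7.1]{Mih06}, with no hypothesis of commutativity or grading.

\begin{cor}
Let $\diamond$ be an associative $A$-bilinear product on $Q$ with unit $\sigma_e$, such that $\sigma\diamond\sigma_w$ is given by \eqref{chevalley} for all $w$. Then $\diamond=\star$.
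\end{cor}

\begin{proof}
The powers of $\sigma$, and left multiplication by them, agree for the two products. With $r\alpha=p(\sigma)$ as in Claim~\ref{claim:cyclic}, we find $r\alpha\diamond\beta=r\alpha\star\beta$ for all $\beta$, and we cancel $r$.
\end{proof}

\appendix

\section{The alternant formula}\label{app:A}
The following identity is well known \cite{Mac92}. For completeness we prove it by the row reduction familiar from the branching rule for Schur polynomials. Here the $f_i$ are regarded as polynomials, and $\Delta_u=\det(f_{u_i}(x_j))_{1\le i,j\le k}$.

\begin{lemma}
With $s_\lambda$ defined by \eqref{schur}, we have $\Delta_u=s_{\lambda(u)}\prod_{i<j}(x_j-x_i)$. In particular, $s_{\lambda(u)}=\Delta_u/\Delta_e$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ both sides equal $f_{u_1}(x_1)$. For $k>1$ the rational functions $\varphi_m(x)=f_m(x)/f_m(x_k)$ satisfy
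\[
\varphi_m(x)-\varphi_{m+1}(x)=(x_k-x)\,\frac{f_m(x)}{f_{m+1}(x_k)} .
\]
The matrix $(\varphi_{u_i}(x_j))$ has determinant $\Delta_u/\prod_if_{u_i}(x_k)$, and its last column consists of ones. For $i=1,\ldots,k-1$ in turn, subtract row $i+1$ from row $i$. The last column becomes $(0,\ldots,0,1)$, and by telescoping the entry $(i,j)$ with $i,j<k$ becomes
\[
(x_k-x_j)\sum_{u_i\le m<u_{i+1}}\frac{f_m(x_j)}{f_{m+1}(x_k)} .
\]
Expanding by linearity in the rows gives
\[
\Delta_u=\prod_{j<k}(x_k-x_j)\sum_{\mathbf m}\Delta_{\mathbf m}(x_1,\ldots,x_{k-1})\prod_{i=1}^k\;\prod_{m_{i-1}<l<u_i}(x_k-y_l),
\]
where $\mathbf m=(m_1,\ldots,m_{k-1})$ is subject to $u_i\le m_i<u_{i+1}$, and $m_0=0$.

Put $\lambda=\lambda(u)$ and $\mu_{k-i}=m_i-i$. The inequalities become $\lambda_{j+1}\le\mu_j\le\lambda_j$, which says that $\lambda/\mu$ is a horizontal strip. As $\square$ runs through row $k+1-i$ of this strip, $k+c(\square)$ runs through the integers $l$ with $m_{i-1}<l<u_i$. By induction we obtain
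\[
\Delta_u=\prod_{i<j}(x_j-x_i)\sum_\mu s_\mu(x_1,\ldots,x_{k-1})\prod_{\square\in\lambda/\mu}(x_k-y_{k+c(\square)}).
\]
The sum over $\mu$ is \eqref{schur}, with the tableaux grouped according to the strip $\lambda/\mu$ of entries equal to $k$.
\end{proof}

\end{document}
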